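\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ev}{\hbox{ eV}}
\newcommand{\ml}{m_{\ell}}
\newcommand{\mm}{m_{\mathrm{m}}}
\newcommand{\mh}{m_{\mathrm{h}}}

\begin{document}

\title{Sum Rules for Cosmic-Neutrino Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I ask what the absorption of ultrahigh-energy neutrinos on relic neutrinos can reveal when the relic momentum spectrum, the spectrum and redshift of the source, and the expansion history are all unknown. I first show that one moment of the line profile is proportional to $1/m^4$ at any temperature. I next consider pure absorption on a homogeneous background whose three species share one spectrum. The energy dependence of the flavor ratios from a single source then decides between Dirac and Majorana relics and, given the oscillation parameters, fixes the absolute masses. For massive Majorana relics it also fixes the source redshift and, up to one common factor, the relic spectrum and $H(z)$. These statements concern ideal data. I close by proving that the smallest Majorana mass that one resonant line can reveal, with no assumption about the relic spectrum, scales as the cube root of the error in the optical depth.
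\end{abstract}

\maketitle

\section{INTRODUCTION}

A relic neutrino that weighs a thousandth of an electron volt is traveling today at about half the speed of light. A cosmic neutrino that meets it head-on forms a $Z$ boson at an energy nearly three times lower than one that overtakes it. At redshift 20, the two energies differ by a factor of five hundred. The absorption line that was supposed to mark the neutrino mass at $E=M_Z^2/2m$ is then spread over decades, and its shape reflects the motion of the relics and the expansion of the Universe as much as the mass. Whether these influences can be disentangled is the first theme of this paper. The second is how precise a measurement the task requires.

Absorption spectroscopy was proposed by Weiler~\cite{Weiler}. Roulet~\cite{Roulet} catalogued the cross sections, and Eberle \textit{et al.}~\cite{Eberle} assessed the prospects. Barenboim, Mena, and Quigg~\cite{BMQ} included thermal motion in a study that Quigg summarizes in Ref.~\cite{Quigg}. They found that the typical relic momentum acts as a rough floor on the effective target mass. They also identified the $\nu_e/\nu_\mu$ ratio as a marker of the mass ordering, and suggested that line shapes might carry information about cosmic history. D'Olivo \textit{et al.}~\cite{DOlivo} found that the edge of the dip remains a good measure of the mass for $m\gtrsim0.01\ev$ and deteriorates below. Complete thermal calculations for three species are in Ref.~\cite{LSY}, and varying masses are treated in Ref.~\cite{RS}. For absorption through new light mediators, see Refs.~\cite{Blum,Widen,Petro}. The closest recent work is that of Ge \textit{et al.}~\cite{Ge}, who relate the lightest mass to the two ends of the resonant window for a relic of given momentum. They fit IceCube data using a Fermi--Dirac background, a power-law flux, and a model of source evolution.

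These studies compute the lines that follow from a chosen model. Here I treat the inverse problem, with the relic spectrum, the source spectrum, and the expansion rate left as unknown functions. Under the assumptions of \S\,\ref{sec:gen}, the flavor ratios from one source determine the nature and the masses of the neutrinos. For massive Majorana relics they also determine the source redshift, the relic spectrum, and the expansion history, apart from one scale factor that cannot be removed (\S\,\ref{sec:rules}). The thermal floor gives way to a sharp relation between mass and precision (\S\,\ref{sec:res}). I know of no earlier statement of these results.

One ingredient is borrowed. The energy spectrum of a massless decay product of an unpolarized parent is symmetric in $\ln E$ about its rest-frame value, however the parent moves. This was known to Stecker~\cite{Stecker} and has been developed for collider physics by Agashe, Franceschini, and Kim~\cite{AFK}. Absorption on an isotropic gas has the same symmetry. The redshift spoils it, and we shall have to find out what survives.

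\section{Relic Neutrinos as a Target}

\subsection{Generalities \label{sec:gen}}

I set $\hbar=c=1$ and write $a=1/(1+z)$. The assumptions are these.
\begin{enumerate}
\item The Universe is homogeneous and isotropic, with a continuous expansion rate $H(a)>0$. The source lies at $a_s=1/(1+z_s)$, with $0<a_s<1$. Time integrals run along the flight path, with $dt=da/aH$.
\item The relics are stable, freely streaming mass eigenstates with three distinct masses $\ml<\mm<\mh$. Every populated state has the same occupation number $f(q)$, a nonzero function of the comoving momentum $q=ap$, and $\int d^3q\,f\,e^{\alpha q}<\infty$ for some $\alpha>0$. Majorana relics populate both helicities. Dirac relics populate negative-helicity neutrinos and positive-helicity antineutrinos.
\item A neutrino that interacts is removed from the beam, as in Ref.~\cite{BMQ}. Lepton masses are neglected in comparison with $\sqrt s$.
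\item The flavor mixture at the source does not depend on energy, and oscillations average out. The matrix $|\mathcal V_{\alpha i}|^2$ of squared mixing elements is known, has no zero entry, and is invertible.\footnote{Invertibility fails for exact $\mu$--$\tau$ symmetry. Results about a single line do not use this fourth assumption.} The splittings $\Delta m_{21}^2$ and $|\Delta m_{31}^2|$ are known.
\end{enumerate}
The functions $f$ and $H$, the redshift $z_s$, the source mixture, and the source spectrum $\Phi^0(E)>0$ are otherwise arbitrary.

Let $\sigma_{ij}(s)$ be the sum of the $\nu_i\bar\nu_j$ and $\nu_i\nu_j$ total cross sections. With lepton masses neglected, the standard model is symmetric under unitary rotations of the three lepton doublets, so
\begin{equation}
\sigma_{ij}(s)=\sigma_0(s)+\delta_{ij}\,\sigma_1(s)\;.
\label{eq:sigma}
\end{equation}
The $Z$ resonance belongs to $\sigma_1$. At tree level both functions are bounded and are $O(s)$ at small $s$~\cite{Roulet}. The uniqueness results will use only these properties and the fact that $\sigma_1\not\equiv0$, so they include the finite width and the nonresonant channels.

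\subsection{The Line Profile}

A relic of mass $m$, momentum $p$, energy $\varepsilon$, and speed $v$, moving at an angle $\theta$ to the beam, presents the light-cone momentum
\begin{equation}
k=\varepsilon-p\cos\theta\;.
\end{equation}
A neutrino that would reach Earth with energy $E$ collides with it at $s=2E\kappa$, where $\kappa=k/a$. The flux factor is $k/\varepsilon$. For $m>0$ it is convenient to write $p=m\sinh\eta$ and $k=me^y$, so that $|y|\le\eta$.

The total cross section is diagonal in the spin projection along the collision axis, and only one projection of a Dirac relic is active. In the relic's rest frame the beam arrives at the angle $\theta^*$ given by $\cos\theta^*=(\cos\theta-v)/(1-v\cos\theta)$. A relic of the populated helicity is therefore active with probability
\begin{equation}
w=\frac{1-\cos\theta^*}{2}=\frac{e^{\eta}-e^{-y}}{2\sinh\eta}\qquad\hbox{(Dirac)}\;.
\label{eq:w}
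\end{equation}
For Majorana relics the two helicities contribute $w$ and $1-w$ to each of the two cross sections, so we may set $w=1$. For massless relics $w=1$ in either case.\footnote{Helicity-resolved rates for new mediators are computed in Ref.~\cite{Petro}.}

For each species, define the \textit{profile} $\N$, a positive measure in $\kappa$, by
\begin{equation}
\int\N(d\kappa)\,h(\kappa)=\int dt\int\frac{d^3p}{(2\pi)^3}\,f\,\frac k\varepsilon\,w\,h(k/a)
\label{eq:profile}
\end{equation}
for every test function $h$. The optical depth for the mass eigenstate $\nu_i$ is
\begin{equation}
\tau_i(E)=\sum_j\int\N_j(d\kappa)\,\sigma_{ij}(2E\kappa)\;.
\label{eq:tau}
\end{equation}
After the azimuthal integration, $d^3p/\varepsilon=2\pi\,d\varepsilon\,dk$. When $w=1$ we therefore have $\N(d\kappa)=\kappa\,G(\kappa)\,d\kappa$, with
\begin{equation}
G(\kappa)=\frac1{4\pi^2}\int dt\,a^2F(a\kappa,t)\;,\qquad
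F(k,t)=\int_{(k+m^2/k)/2}^\infty d\varepsilon\,f\;.
\label{eq:G}
\end{equation}

We shall work with the moments $N(r)=\int\kappa^r\,\N(d\kappa)$. For $m>0$ the bounds
\begin{equation}
m^2/(2q+m)\le\kappa\le(2q+m)/a_s^2
\end{equation}
make $N(r)$ an entire function of $r$. Using $|d\cos\theta|=e^ydy/\sinh\eta$, we find
\begin{equation}
N(r)=\int dt\left(\frac ma\right)^{\!r}\int\frac{d^3p}{(2\pi)^3}\,f\,S_r(\eta)\;,\qquad
S_r(\eta)=\frac1{\sinh2\eta}\int_{-\eta}^{\eta}dy\,e^{(r+2)y}\,w\;.
\label{eq:moments}
\end{equation}

\subsection{From Flavor Ratios to Profiles \label{sec:ratios}}

The flux of flavor $\alpha$ at Earth is $\sum_i|\mathcal V_{\alpha i}|^2\Phi_i(E)$. Here $\Phi_i=c_i\Phi^0(E)e^{-\tau_i(E)}$, and the constants $c_i>0$ are set by the source mixture. Inverting $|\mathcal V_{\alpha i}|^2$ converts the flavor ratios into the ratios $\Phi_i/\Phi_j$, from which the source spectrum cancels. The constants are fixed by the low-energy limit, where every $\tau_i$ vanishes. Thus the flavor ratios determine
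\begin{equation}
D_{ij}(E)\equiv\tau_i-\tau_j=\int(\N_i-\N_j)(d\kappa)\,\sigma_1(2E\kappa)\;.
\label{eq:D}
\end{equation}

Define the Mellin transform by $\hat h(r)=\int_0^\infty dx\,x^{-r-1}h(x)$. In the strip $0<\mathrm{Re}\,r<1$ all the integrals converge absolutely, and
\begin{equation}
\hat D_{ij}(r)=2^r\,\hat\sigma_1(r)\,[N_i(r)-N_j(r)]\;.
\label{eq:mellin}
\end{equation}
The function $\hat\sigma_1$ is analytic and not identically zero, so its zeros are isolated. By continuity, (\ref{eq:mellin}) determines $N_i-N_j$ on the whole line $\mathrm{Re}\,r=\frac12$. There it is the Fourier transform, in $\ln\kappa$, of the finite signed measure $\kappa^{1/2}(\N_i-\N_j)$. \textit{The flavor ratios, known at all energies, therefore determine the differences $\N_i-\N_j$ and all their moments.}

\section{ABSORPTION SUM RULES \label{sec:rules}}

\subsection{A Static Column}

It helps to begin with one massive Majorana species in a Universe that does not expand. Take a narrow resonance, $\sigma=\Sigma M_Z^2\,\delta(s-M_Z^2)$, whose strength is $\Sigma=2\sqrt2\,\pi G_F\approx4.0\times10^{-32}\hbox{ cm}^2$. Then
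\begin{equation}
\tau(E)=\Sigma\,\kappa^2G(\kappa)\quad\hbox{at}\quad\kappa=M_Z^2/2E\;.
\end{equation}
By (\ref{eq:G}), $G$ is unchanged by $\kappa\to m^2/\kappa$ and is largest at $\kappa=m$. Thermal motion displaces the peak of $\tau$, but $E^2\tau$ peaks at $M_Z^2/2m$ and is symmetric about that point in $\ln E$, for every isotropic spectrum. This is the counterpart of the energy peak of Refs.~\cite{Stecker,AFK}.

\subsection{Influence of the Expansion}

In an expanding Universe each epoch has its own center of symmetry, $\kappa=m/a$, and the sum over epochs is no longer symmetric. What survives is a property of the kernel in (\ref{eq:moments}). For $w=1$,
\begin{equation}
S_r(\eta)=S_{-4-r}(\eta)=\frac{2\sinh[(r+2)\eta]}{(r+2)\sinh2\eta}\;.
\label{eq:S}
\end{equation}
In particular, $S_0=S_{-4}=1$. The first equality says only that the area of the line counts relics. The second says that another moment is also blind to their motion. If $n(t)$ is the number density in one helicity state,
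\begin{equation}
N(0)=\int dt\,n\;,\qquad N(-4)=\frac1{m^4}\int dt\,a^4n\;.
\label{eq:two}
\end{equation}
Since $n\propto a^{-3}$, we arrive at the \textit{mass sum rule for Majorana relics},
\begin{equation}
m^4=\langle a^4\rangle\,\frac{N(0)}{N(-4)}\;,\qquad
\langle a^4\rangle=\frac{\int dt\,a}{\int dt\,a^{-3}}\;.
\label{eq:mass}
\end{equation}
For a narrow resonance it takes the form
\begin{equation}
m=\frac{M_Z^2}2\left[\langle a^4\rangle\,
\frac{\int d\ln E\;\tau(E)}{\int d\ln E\;E^4\,\tau(E)}\right]^{1/4}.
\label{eq:narrow}
\end{equation}
The rule is exact for every ratio of mass to temperature, and it contains neither the density nor the spectrum of the relics.\footnote{For a resonance of finite width, the integral in the denominator of (\ref{eq:narrow}) diverges. One must first recover the profile, as in (\ref{eq:mellin}), and then apply (\ref{eq:mass}).} A massless species is also recognized. For it, (\ref{eq:G}) gives $G(0^+)>0$, so $N(-4)=\int d\kappa\,\kappa^{-3}G$ is infinite.

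\subsection{Absolute Masses from Flavor Ratios}

The cosmological factor in (\ref{eq:two}) is the same for all three Majorana species, so
\begin{equation}
N_i(-4)-N_j(-4)=\left(m_i^{-4}-m_j^{-4}\right)\int dt\,a^4n\;.
\end{equation}
The signs of these differences give the mass ordering, and a divergent difference identifies a massless state. If $\ml>0$, their ratio is
\begin{equation}
R\equiv\frac{N_\ell(-4)-N_{\mathrm m}(-4)}{N_{\mathrm m}(-4)-N_{\mathrm h}(-4)}
=\frac{\ml^{-4}-\mm^{-4}}{\mm^{-4}-\mh^{-4}}\;.
\label{eq:R}
\end{equation}
To see that $R$ fixes the scale, put $x=\ml^2$, $A=\mm^2-\ml^2$, and $B=\mh^2-\ml^2$. The splittings and the ordering determine $A$ and $B$, and
\begin{equation}
\frac1R=\frac{\int_A^Bdu'\,(x+u')^{-3}}{\int_0^Adu\,(x+u)^{-3}}
=\int_A^Bdu'\left[\int_0^Adu\left(\frac{x+u'}{x+u}\right)^{\!3}\right]^{-1}.
\end{equation}
For $u<u'$, the ratio $(x+u')/(x+u)$ decreases strictly with $x$. Hence $R$ decreases strictly with $x$, and (\ref{eq:R}) has just one solution. \textit{For Majorana relics, the flavor ratios determine the ordering and all three masses, with no knowledge of $f$, $H$, $z_s$, or the source.}

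Even the cross section is dispensable when $\ml>0$. By (\ref{eq:mellin}), $\hat D_{\ell\mathrm m}(r)/\hat D_{\mathrm{mh}}(r)$ is a ratio of entire functions from which $\sigma_1$ has canceled, and $R$ is its continuation to $r=-4$. The same formula therefore holds for any interaction with the structure (\ref{eq:sigma}) and the stated bounds, whatever the mass of its mediator.

\subsection{Reconstructing the Relic Spectrum and the Expansion History}

Now suppose that the relics are Majorana particles with $\ml>0$, and that their masses have been found. For $j=0,1,2,\ldots$, the kernel (\ref{eq:S}) is a polynomial,
\begin{equation}
S_{-4-2j}(\eta)=\frac{U_j(\cosh2\eta)}{j+1}=\sum_{l=0}^jb_{jl}\sinh^{2l}\eta\;,\qquad
b_{j0}=1\;,\quad b_{jj}=\frac{4^j}{j+1}\;,
\end{equation}
where $U_j$ is the Chebyshev polynomial of the second kind. Introduce the moments of the two unknown functions,
\begin{equation}
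Q_l=\int\frac{d^3q}{(2\pi)^3}\,q^{2l}f(q)\;,\qquad
W_l=\int dt\,a^{1+2l}=\int_{a_s}^1\frac{da}{H(a)}\,a^{2l}\;.
\end{equation}
Substituting $\sinh\eta=q/m_ia$ and $d^3p=a^{-3}d^3q$ in (\ref{eq:moments}), we obtain
\begin{equation}
N_i(-4-2j)=\sum_{l=0}^jb_{jl}\,m_i^{-4-2j-2l}\,Q_l\,W_{j-l}\;.
\label{eq:tower}
\end{equation}

The replacement $(f,H)\to(\lambda f,\lambda H)$ leaves every profile unchanged, so no absorption measurement can fix $\lambda$. Use this freedom to set $Q_0=1$. The differences at $j=0$ then give $W_0$.

Suppose that $Q_l$ and $W_l$ are known for all $l<j$, where $j\ge1$. The data give the three numbers $N_i(-4-2j)$ up to a common additive constant $C_j$. After we subtract the known terms with $0<l<j$, we know the three combinations
\begin{equation}
C_j+W_j\,m_i^{-4-2j}+b_{jj}W_0\,Q_j\,m_i^{-4-4j}\;,\qquad i=1,2,3\;.
\label{eq:system}
\end{equation}
A nontrivial combination of $1$, $m^{-4-2j}$, and $m^{-4-4j}$ has at most two positive zeros, by Rolle's theorem. The masses are distinct, so the linear system (\ref{eq:system}) for $C_j$, $W_j$, and $Q_j$ is nonsingular. By induction, all the $Q_l$ and $W_l$ are determined.

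Polynomials in $a^2$ are dense among continuous functions on $[0,1]$. The $W_l$ therefore determine the measure $da/H$, including the lower end $a_s$ of its support. The $Q_l$ are proportional to the even moments of the symmetric measure $q^2f(|q|)\,dq$ on the real line, whose odd moments vanish. This measure has an exponential moment, so its Fourier transform is analytic in a strip and is fixed by its Taylor coefficients. That determines $f$ almost everywhere.

\textit{For three massive Majorana species, the flavor ratios from one source determine $z_s$, the function $f(q)/H_0$, and the function $H(z)/H_0$ on $0\le z\le z_s$.} A value of the Hubble constant removes the last ambiguity. The reconstruction works because the three species pass through the same history with different masses, and so weight thermal motion and redshift differently.

\subsection{Dirac Relics}

We have still to show that the data can tell us which kind of relic we are seeing. Inserting (\ref{eq:w}) in (\ref{eq:moments}) gives
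\begin{equation}
S_0=\tfrac12(1+v)\;,\qquad S_{-4}=\tfrac12\left(1-\tfrac13v\right)\;.
\label{eq:SD}
\end{equation}
The first of these is the factor used in Ref.~\cite{BMQ}. Equation (\ref{eq:SD}) shows that the Majorana rule (\ref{eq:mass}), applied to a Dirac line, would overestimate the mass by a factor between $1$ and $3^{1/4}\approx1.32$.

A single line cannot distinguish the factor $S_0$ from a change in the relic density, a difficulty familiar from relic capture~\cite{LLS}. Comparing species removes it. At fixed $q$ and $a$, the speed $v=q/\sqrt{q^2+m^2a^2}$ decreases strictly with $m$. Hence, whenever $m_i<m_j$,
\begin{equation}
N_i(0)-N_j(0)\;\begin{cases}=0&\hbox{for Majorana relics,}\\ >0&\hbox{for Dirac relics.}\end{cases}
\label{eq:area}
\end{equation}
\textit{The flavor ratios decide between Dirac and Majorana relics}, and in the Dirac case the signs in (\ref{eq:area}) give the ordering. For the resonant term alone, with or without its width, (\ref{eq:area}) is simply the sign of $\int d\ln E\,D_{ij}(E)$.

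A massless lightest state again shows itself by a divergent $N(-4)$. To find the Dirac masses when $\ml>0$, I assume also that $f$ has unbounded support, as any thermal spectrum does. Let $r\ge0$. The Dirac kernel $S_{-4-r}$ equals the Majorana kernel times the mean of $w$ under the weight $e^{-(r+2)y}dy$. With $b=1-e^{-2\eta}$, Eq.~(\ref{eq:w}) reads $1-bw=e^{-(y+\eta)}$, so this weight is proportional to $(1-bw)^{r+1}dw$ on $0\le w\le1$. Its ratio to $(1-w)^{r+1}dw$ increases with $w$. The mean of $w$ is therefore at least its value $1/(r+3)$ under the latter weight. The Majorana kernel lies between $2e^{r\eta}/(r+2)$ and $e^{r\eta}$, and so for Dirac relics
\begin{equation}
\frac{2e^{r\eta}}{(r+2)(r+3)}\le S_{-4-r}(\eta)\le e^{r\eta}\;.
\end{equation}
Now $2q\le mae^\eta\le2q+m$. Writing $\|\cdot\|_r$ for the $L^r$ norm in the probability measure proportional to $f\,d^3q$, we have
\begin{equation}
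\frac{2\,\|2q\|_r^r}{(r+2)(r+3)}\le\frac{m_i^{4+2r}N_i(-4-r)}{Q_0W_0}\le\|2q+m_i\|_r^r\;.
\end{equation}
Unbounded support implies $\|2q\|_r\to\infty$ as $r\to\infty$. Minkowski's inequality then gives $\|2q+m_i\|_r/\|2q\|_r\to1$, so that $N_i(-4-r)^{1/r}/\|2q\|_r\to m_i^{-2}$. The lighter species dominates each difference, and
\begin{equation}
\lim_{r\to\infty}\left[\frac{N_\ell(-4-r)-N_{\mathrm m}(-4-r)}{N_{\mathrm m}(-4-r)-N_{\mathrm h}(-4-r)}\right]^{1/2r}=\frac{\mm}{\ml}\;.
\end{equation}
The known value of $\mm^2-\ml^2$ converts this ratio into a mass. \textit{For a spectrum of unbounded support, the flavor ratios determine the absolute masses of Dirac relics as well.}

\section{THE LIMIT OF RESOLUTION \label{sec:res}}

A uniqueness theorem does not say how good the data must be. Let us examine the line of a single Majorana species of mass $m$, with the standard spectrum $f=1/(e^{q/T_0}+1)$, where $T_0\approx1.7\times10^{-4}\ev$. Hold $H$ and $z_s$ fixed, and keep only the Breit--Wigner cross section, proportional to $s/[(s-M_Z^2)^2+M_Z^2\Gamma_Z^2]$. With $\tan\vartheta=\Gamma_Z/M_Z$ and $s_0=M_Z^2/\cos\vartheta$, it may be written
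\begin{equation}
\sigma(s_0e^x)=\frac{\Sigma\sin\vartheta}{2(\pi-\vartheta)}\,\frac1{\cosh x-\cos\vartheta}\;,\qquad
\int dx\,e^{i\omega x}\sigma(s_0e^x)=\frac{\pi\Sigma}{\pi-\vartheta}\,\frac{\sinh(\pi-\vartheta)\omega}{\sinh\pi\omega}\;.
\label{eq:BW}
\end{equation}
To establish a nonzero mass with no prejudice about the relics, we must exclude every massless gas. Define
\begin{equation}
\delta(m)=\inf_{\tau'}\;\sup_E\,|\tau(E)-\tau'(E)|\;,
\end{equation}
where $\tau'$ runs over the lines of all isotropic massless gases of finite column density. The rival gas may have any time-dependent occupation number between 0 and 1, any expansion history, and any source redshift.

\subsection{A Massless Impostor}

At each time, let a massless gas have occupation number zero for $p\le m/2$. For $p>m/2$, give it $(1-m^2/4p^2)$ times the true occupation number at momentum $p-m^2/4p$. The change of variable $\varepsilon=p+m^2/4p$ in (\ref{eq:G}) shows that its function $F$ equals the true $F(k,t)$ for $k\ge m$, and equals $F(m,t)$ for $k<m$. Because $f\le\frac12$, the excess for $k<m$ satisfies
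\begin{equation}
0\le F(m,t)-F(k,t)\le\frac12\left[\frac{k+m^2/k}2-m\right]=\frac{(m-k)^2}{4k}\;.
\end{equation}
The two absorption rates thus differ by at most $(16\pi^2)^{-1}\int_0^md\ln k\;k(m-k)^2\sigma(2Ek/a)$. The largest value of $k(m-k)^2$ on this interval is $4m^3/27$, and $\int d\ln k\,\sigma\le\Sigma$. For a flight time $t_s$,
\begin{equation}
\delta(m)\le\frac{\Sigma\,t_s\,m^3}{108\pi^2}=\frac{\Sigma\,n_0t_s}{81\zeta(3)}\left(\frac m{T_0}\right)^{\!3},
\label{eq:upper}
\end{equation}
where $n_0=3\zeta(3)T_0^3/4\pi^2\approx56\hbox{ cm}^{-3}$. Even for a flight as long as the age of the Universe, the right-hand side is only about $3\times10^{-4}(m/T_0)^3$.

\subsection{A Test That No Massless Gas Passes}

Put $\kappa=\kappa_0e^x$ with $\kappa_0=m/2$. Let $g(x)=e^{-x^2/2}/\sqrt{2\pi}$ and $\chi(x)=xe^{-2x}g(x)$, and consider
\begin{equation}
\Lambda=\int\N(d\kappa)\,\chi(x)=\kappa_0^2\int_0^\infty dx\,x\,g(x)\left[G(\kappa_0e^x)-G(\kappa_0e^{-x})\right].
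\end{equation}
For a massless gas, (\ref{eq:G}) shows that $G$ is nonincreasing, whatever the spectrum or the history. Every rival therefore has $\Lambda'\le0$.

For the massive gas, differentiation of (\ref{eq:G}) gives
\begin{equation}
\frac{dG}{dx}=-\frac1{4\pi^2}\int dt\,a^2\,P\,f(a|P|)\;,\qquad
P=\frac12\left(a\kappa-\frac{m^2}{a\kappa}\right)=m\left(\frac{ae^x}4-\frac{e^{-x}}a\right).
\end{equation}
An integration by parts yields $\Lambda=\kappa_0^2\int dx\,g\,dG/dx$. As $m\to0$, $f(a|P|)\to\frac12$ at each $x$, and the Gaussian factor permits dominated convergence. Since $\int dx\,g\,e^{\pm x}=e^{1/2}$,
\begin{equation}
\lim_{m\to0}\frac\Lambda{m^3}=\frac{e^{1/2}}{32\pi^2}\int dt\,a\left(1-\frac{a^2}4\right)>0\;.
\label{eq:signal}
\end{equation}

It remains to express $\Lambda$ in terms of the measured line. The Fourier transform in (\ref{eq:BW}) has no real zeros, and its reciprocal, with every derivative, grows no faster than a multiple of $e^{\vartheta|\omega|}$. The transform of $\chi$ falls like a Gaussian. Their quotient is thus the transform of a Schwartz function $\psi$, independent of $m$, that satisfies $\int d\xi\,\psi(\xi)\,\sigma(s_0e^{x-\xi})=\chi(x)$. For every profile, then,
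\begin{equation}
\Lambda=\int d\xi\,\psi(\xi)\,\tau\!\left(s_0e^{-\xi}/2\kappa_0\right).
\end{equation}
It follows that $\Lambda\le\Lambda-\Lambda'\le\|\psi\|_1\sup_E|\tau-\tau'|$, and so $\delta(m)\ge\Lambda/\|\psi\|_1$. Together with (\ref{eq:upper}) and (\ref{eq:signal}), this shows that there are constants $0<C_1\le C_2$, depending on the flight path and the resonance parameters, for which
\begin{equation}
C_1\,(m/T_0)^3\le\delta(m)\le C_2\,(m/T_0)^3
\end{equation}
at all sufficiently small $m$. \textit{If the optical depth of the line is known to within a small error $\delta$ at every energy, the smallest mass that can be distinguished from zero, with no assumption about the relic spectrum, is of order $T_0\,\delta^{1/3}$.} The exponent cannot be improved.

\section{Concluding Remarks}

Thermal motion and redshift distort the absorption lines, but they do not erase the masses. The moment $N(-4)$ weighs a Majorana neutrino at any temperature, and the flavor ratios remove the need to model the source or the cosmology. The higher moments make precise the hope of Refs.~\cite{BMQ,Quigg} that absorption spectroscopy could probe cosmic history. The relic temperature sets the scale of the precision required, in place of a floor on the mass.

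None of this brings the measurement nearer. The reconstruction uses exact ratios at all energies, and the important energies lie far above any yet observed. The inversions of $|\mathcal V_{\alpha i}|^2$, of the cross section, and of the moment sequences all amplify errors. I have proved a stability estimate only for the one-line test of \S\,\ref{sec:res}, and only for the resonant cross section. The assumption of averaged oscillations is itself an idealization at the highest energies, since the solar oscillation length reaches about $100$~Mpc at $10^{26}\ev$.

Several questions remain open. I have not shown that $f$ and $H$ can be recovered for Dirac relics, or when the lightest neutrino is massless. I have omitted gravitational clustering, lepton asymmetries, and helicity mixing. The last of these matters for (\ref{eq:area}), because a fully depolarized Dirac gas absorbs like a Majorana gas of half the density. I have also omitted the secondary neutrinos produced in the collisions. Including them is the natural next step, since a light mediator could bring the resonances down to energies that neutrino telescopes already reach~\cite{Blum,Widen,Ge}, and in that setting regeneration is important.

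\begin{thebibliography}{99}
\bibitem{Weiler} T.~J. Weiler, Phys. Rev. Lett. \textbf{49}, 234 (1982); Astrophys. J. \textbf{285}, 495 (1984).
\bibitem{Roulet} E. Roulet, Phys. Rev. D \textbf{47}, 5247 (1993).
\bibitem{Eberle} B. Eberle, A. Ringwald, L. Song, and T.~J. Weiler, Phys. Rev. D \textbf{70}, 023007 (2004), hep-ph/0401203.
\bibitem{BMQ} G. Barenboim, O. Mena Requejo, and C. Quigg, Phys. Rev. D \textbf{71}, 083002 (2005), hep-ph/0412122.
\bibitem{Quigg} C. Quigg, \textit{Cosmic Neutrinos}, arXiv:0802.0013.
\bibitem{DOlivo} J.~C. D'Olivo, L. Nellen, S. Sahu, and V. Van Elewyck, \textit{UHE neutrino damping in a thermal gas of relic neutrinos}, astro-ph/0507333.
\bibitem{LSY} C. Lunardini, E. Sabancilar, and L. Yang, \textit{Ultra High Energy Neutrinos: Absorption, Thermal Effects and Signatures}, arXiv:1306.1808.
\bibitem{RS} A. Ringwald and L. Schrempp, \textit{Probing Neutrino Dark Energy with Extremely High-Energy Cosmic Neutrinos}, astro-ph/0606316.
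\bibitem{Blum} K. Blum, A. Hook, and K. Murase, \textit{High energy neutrino telescopes as a probe of the neutrino mass mechanism}, arXiv:1408.3799.
\bibitem{Widen} I.~R. Wang, X.-J. Xu, and B. Zhou, \textit{Widen the Resonance: Probing a New Regime of Neutrino Self-Interactions with Astrophysical Neutrinos}, arXiv:2501.07624.
\bibitem{Petro} M. Petropavlova, \textit{Left-Chiral Neutrino Secret Interactions Probed by High-Energy Neutrinos Surviving the Cosmic Neutrino Background}, arXiv:2505.14332.
\bibitem{Ge} S.-F. Ge, J.~P. Pinheiro, S. Qin, R. Sun, and O. Titov, \textit{Lower Bound on the Lightest Neutrino Mass with Resonant Neutrino Self-Interactions}, arXiv:2611.34213.
\bibitem{Stecker} F.~W. Stecker, \textit{Cosmic Gamma Rays}, NASA Special Publication 249 (1971).
\bibitem{AFK} K. Agashe, R. Franceschini, and D. Kim, \textit{A simple, yet subtle ``invariance'' of two-body decay kinematics}, arXiv:1209.0772.
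\bibitem{LLS} A.~J. Long, C. Lunardini, and E. Sabancilar, \textit{Detecting non-relativistic cosmic neutrinos by capture on tritium: phenomenology and physics potential}, arXiv:1405.7654.
\end{thebibliography}

\end{document}
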